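\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\A{{\cal A}}
\def\M{{\cal M}}
\def\Mb{\overline{\cal M}}
\def\sM{{\sf M}}

\begin{document}

\begin{center}
{\bf\large On the minimal violation of the equivalence theorem in the noncommutative standard model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the noncommutative (NC) standard model based on $U(3)\times U(2)\times U(1)$, two trace gauge fields are made heavy by the Higgsac mechanism. This has been reported to violate the Goldstone boson equivalence theorem even in commutative space-time. We show that the theorem holds there, whereas for every nonzero $\theta^{\mu\nu}$ it fails and cannot be restored by adding scalars, even with arbitrary bounded, nonlocal and Lorentz-violating form factors. The least possible coefficient of $s$ in longitudinal $W$ scattering is exactly $3g^2\Delta/4M_W^4$, where $\Delta$ is the Higgsac contribution to the squared mass of the $U(2)$ trace field. We then consider any product of $U(n)$ groups and any mass matrix respecting the gauge invariance of the massless fields. Such scalars can cancel the growth of longitudinal vector scattering if and only if the mass matrix is one that fundamental, adjoint and bifundamental Higgs fields produce.
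\end{abstract}

\section{Introduction}

Field theories on noncommutative (NC) space-time, $[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu}$, describe open strings in a background $B$-field at low energy \cite{sw}. Fields are multiplied with the star product,
\be
e^{-ipx}\star e^{-iqx}=e^{ip\wedge q}e^{-i(p+q)x},\qquad p\wedge q=-\tfrac12p_\mu\theta^{\mu\nu}q_\nu .
\ee
Gauge transformations then close for products of $U(n)$ groups, with charged matter in (anti-)fundamental, adjoint or bifundamental representations \cite{nogo}. The model of Ref.~\cite{model} therefore starts from $U(3)\times U(2)\times U(1)$. Its two unwanted gauge bosons get their masses from scalars, called Higgsacs, which couple only to the trace fields. Following Ref.~\cite{ett}, we call this model the nNCSM and its $\theta=0$ version the nSM.

Two objections have been raised against it. Hewett, Petriello and Rizzo \cite{hpr} found that the $W_L^+W_L^-$ amplitude grows like $s$ when $\theta\ne0$. They also verified that the growth is absent in three examples with ordinary Higgs fields. Ettefaghi \cite{ett} argued that the Goldstone boson equivalence theorem (GBET) \cite{clt,lqt} fails already in the nSM. A repair with Wilson lines was proposed in Ref.~\cite{ckt}, but was later argued not to generate the masses \cite{astu}.

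These works treat particular scalar sectors and leave open whether another one could cure the model. In commutative theories, excess growth due to heavy neutral vectors can be cancelled in $WW$ scattering by doubly charged scalars \cite{ghw,fru,bhs}. Moreover, once Higgsacs are admitted, there is no reason to restrict new scalars to star-product couplings. The known obstruction to removing the trace fields \cite{jkr} assumes the representations of Ref.~\cite{nogo}, so it does not decide the question.

In this paper we decide it at tree level. Let $\Gamma$ be the largest value of $|\M|/s$ at high energy and fixed angles; it is defined precisely in Section 2. The GBET, with the Goldstone bosons of a linear Higgs sector, requires $\Gamma=0$. We obtain the following results.
\begin{itemize}
\item At $\theta=0$ the $W_L$ and Goldstone amplitudes agree. This corrects the conclusion of Ref.~\cite{ett}.
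\item At $\theta\neq0$ the minimum of $\Gamma$ over all additional scalars with bounded form factors is $3g^2\Delta/4M_W^4$. The minimum stays positive even if the couplings of the Higgs boson may be changed too. The underlying inequality holds for every product of $U(n)$ groups.
\item For every such group, we find all the mass matrices for which scalars can give $\Gamma=0$ in longitudinal vector scattering, given gauge invariance for the massless fields.
\end{itemize}
The method is to average the amplitude over nearly forward events, with a weight that depends on the NC phases. Suitable weights remove the crossed channel or reverse its sign, whatever the form factors are. The resulting positivity is analogous to that of pion scattering at large $N$ \cite{largeN}, but we do not assume that the scalar couplings are planar.

Section 2 describes the models, and Section 3 gives the $W_L$ amplitude. In Section 4 we compare it with the Goldstone amplitude. Section 5 contains the sharp bound, and Section 6 the classification of mass matrices. We conclude in Section 7.

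\section{A brief review of the model and its extensions}

{\bf The gauge sector:}
The gauge field of $\prod_iU(n_i)$ takes Hermitian values in the algebra $\A=\bigoplus_iM_{n_i}(\mathbb C)$. We absorb the couplings in a trace $\tau=\sum_ic_i\,{\rm tr}_i$ with $c_i>0$. In the unitary gauge,
\be\label{L}
{\cal L}=-\tfrac14\tau(F_{\mu\nu}\star F^{\mu\nu})+\tfrac12\tau(A_\mu\,\sM A^\mu),\qquad
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+i[A_\mu,A_\nu]_\star .
\ee
The squared-mass matrix $\sM$ is a symmetric nonnegative operator on the Hermitian elements of $\A$, extended complex linearly. We write $\mu(a,b)=\tau(a\,\sM b)$.

A $W$ boson is an element $w$ such that $\sM w=m^2w$ with $m=M_W>0$, $\tau(w^*w)=1$ and $w^2=0$. Define
\be
g^2=2\tau(ww^*ww^*),\qquad T_3=\frac{[w,w^*]}g,\qquad T_0=\frac{\{w,w^*\}}g,\qquad e_\pm=\frac{T_0\pm T_3}{\sqrt2}.
\ee
Both $(T_0,T_3)$ and $(e_+,e_-)$ are orthonormal pairs. We put $\mu_{ij}=\mu(T_i,T_j)$ and $\mu_\pm=\mu(e_\pm,e_\pm)$.

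{\bf The nNCSM:}
The $U(2)$ field is $\frac g2\sum_{A=0}^3W^A\sigma^A$, and $w=\frac g{2\sqrt2}(\sigma^1+i\sigma^2)$. Thus $T_0$ and $T_3$ correspond to $W^0$ and $W^3$. The Higgsacs give masses $M_{G'}$ and $M_{W'}$ to two combinations $G',W'$ of the three trace fields, and leave the hypercharge field $Y$ massless. In the notation of Refs.~\cite{hpr,ett},
\be
W^0=-s_{23}G'+c_{23}c_{11}W'+c_{23}s_{11}Y,\qquad c_{23}s_{11}=\tan\theta_W .
\ee
The Higgsac contribution to $\mu_{00}$ is therefore
\be
\Delta=s_{23}^2M_{G'}^2+c_{23}^2c_{11}^2M_{W'}^2\ \ge\ (1-\tan^2\theta_W)\min(M_{G'}^2,M_{W'}^2).
\ee
The Higgs doublet is a fundamental of $U(2)$. It adds the mass terms $m^2W^+W^-+\frac12m^2(W^3-W^0)^2$ and the coupling $gm\,h\,W^-_\mu\star W^{+\mu}$. With no approximation in the mixing, we have
\be\label{mu}
\sM T_3=m^2(T_3-T_0),\qquad \mu_{33}=-\mu_{03}=m^2,\qquad \mu_{00}=m^2+\Delta .
\ee

{\bf The scalar sector:}
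We allow any finite number of real scalars $\phi_r$ of positive norm and arbitrary mass. A charged scalar counts as two real ones. The vertex of $\phi_r$ with vector mass eigenstates $a_1,a_2$, of incoming momenta $k_1,k_2$, is
\be
ig^{\mu\nu}F_r(1,2),\qquad F_r(1,2)=F_r(a_1,k_1;a_2,k_2).
\ee
We assume only that $F_r$ is bounded, measurable and Bose symmetric, and that the action is real:
\be\label{real}
\overline{F_r(a_1,k_1;a_2,k_2)}=F_r(a_1^*,-k_1;a_2^*,-k_2).
\ee
Ordinary products and star products in any order are special cases. Gauge invariance, Lorentz invariance and locality are not required of $F_r$.

{\bf The growth rate:}
For a process $p_1p_2\to p_1'p_2'$ we set $(k_1,k_2,k_3,k_4)=(p_1,p_2,-p_2',-p_1')$ and $s_{ij}=(k_i+k_j)^2$. Then $s=s_{12}$, $t=s_{23}$ and $u=s_{13}$. All polarizations are longitudinal in the center-of-mass frame. Energies are measured in one fixed frame, in which $\theta^{\mu\nu}$ is given. We define
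\be
\Gamma=\lim_{\eta\to0}\ \limsup_{E\to\infty}\ \sup\Big\{\frac{|\M|}s:\ \hbox{all four energies}\le E,\ \ |t|,|u|\ge\eta E^2\Big\}.
\ee
Our amplitudes have the form $\M=\Mb+O(1)$, uniformly at fixed $\eta$, where $\Mb$ denotes the term of order $s$. Up to signs which cancel, $\epsilon_i\cdot\epsilon_j=s_{ij}/2m_im_j+O(1)$. Hence scalar exchange gives
\be\label{MS}
\Mb_S=-\frac{\sum_r\big[sF_r(1,2)F_r(3,4)+tF_r(1,4)F_r(2,3)+uF_r(1,3)F_r(2,4)\big]}{4m_1m_2m_3m_4}.
\ee

\section{$W_L^\pm$ scattering}

For $W^+(p_1)W^-(p_2)\to W^+(p_1')W^-(p_2')$ the four legs carry $w,w^*,w,w^*$. Introduce the phases
\be
\alpha=p_1\wedge p_2,\quad \alpha'=p_1'\wedge p_2',\quad \psi=p_1\wedge p_1',\quad \psi'=p_2\wedge p_2' .
\ee
Momentum conservation gives $\varphi\equiv\alpha-\alpha'=\psi-\psi'$. The star commutator of legs 1 and 2 is
\be
C(\alpha)=e^{i\alpha}ww^*-e^{-i\alpha}w^*w=g(T_3\cos\alpha+iT_0\sin\alpha).
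\ee
That of legs 1 and 3 vanishes because $w^2=0$. The contact and vector-exchange diagrams therefore sum to
\be\label{exact}
\M_V=\tau\big(C(\alpha)\,S(\sM)C(-\alpha')\big)+\tau\big(C(\psi')\,T(\sM)C(-\psi)\big),
\ee
where $S$ and $T$ are the kinematic functions of the commutative theory.

To compute them, set $m=1$ and $x=s/4$. Let ${\bf n},{\bf n}'$ be the center-of-mass directions of $p_1,p_1'$, and put $z={\bf n}\cdot{\bf n}'$ and $d=1-z$. The cubic vertex produces the currents
$J_{ij}=(\epsilon_i\cdot\epsilon_j)(k_i-k_j)+2(k_j\cdot\epsilon_i)\epsilon_j-2(k_i\cdot\epsilon_j)\epsilon_i$, namely
\begin{align}
J_{12}&=-2\sqrt{x-1}\,(2x+1)\,(0,{\bf n}),\nonumber\\
J_{14}&=-\Big(2\sqrt x\,[1+(x-2)d],\ \sqrt{x-1}\,(1+xd)({\bf n}+{\bf n}')\Big).
\end{align}
They are conserved, so the longitudinal parts of the propagators do not contribute. For an exchanged squared mass $\lambda$ we obtain
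\begin{align}
S(\lambda)&=4x(x-1)z-\frac{4(x-1)(2x+1)^2z}{4x-\lambda},\\
T(\lambda)&=2dx-d(4-d)x^2\nonumber\\
&\quad+\frac{4x[1+(x-2)d]^2+2(2-d)(x-1)(1+xd)^2}{2d(x-1)+\lambda}.
\end{align}
The polynomial terms come from the contact vertex. Up to $O(1/x)$,
\begin{align}
S(\lambda)&=-z\Big[(4+\lambda)x-3+\frac{\lambda^2}4\Big],\label{S}\\
T(\lambda)&=\Big[8-6d-\frac{4-d}2\lambda\Big]x+\frac4d-5+2d-\Big(\frac4d-2-\frac d2\Big)\lambda+\frac{4-d}{4d}\lambda^2.\label{T}
\end{align}
Restoring $m$, the growing part of (\ref{exact}) is
\be\label{MV}
\Mb_V=\frac{g^2s}{8m^4}\Big[4m^2(1+z)\cos\varphi-2zR(\alpha,\alpha')-(3+z)R(\psi',\psi)\Big],
\ee
where
\be
R(\alpha,\alpha')=\mu_{33}\cos\alpha\cos\alpha'+\mu_{00}\sin\alpha\sin\alpha'+i\mu_{03}\sin(\alpha-\alpha').
\ee

In the nNCSM, (\ref{mu}) turns this into
\begin{align}
\Mb_V={}&\frac{g^2s}{8m^2}\big[2e^{-i\varphi}-(1-z)e^{i\varphi}\big]\nonumber\\
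&-\frac{g^2\Delta\,s}{8m^4}\big[2z\sin\alpha\sin\alpha'+(3+z)\sin\psi\sin\psi'\big].\label{model}
\end{align}
The Higgs boson has $F(1,2)=gm\,e^{-i\alpha}$, and by (\ref{MS}) its exchange cancels the first line exactly. The second line agrees with the terms proportional to the heavy squared masses in Ref.~\cite{hpr}. That reference neglects the mixing of $Z$ with the heavy bosons and finds further growing terms. These are absent when the mixing is kept.

\section{The equivalence theorem and the Goldstone amplitude}

At $\theta=0$ we have $\M_V=g^2\tau\big(T_3[S(\sM)+T(\sM)]T_3\big)$. In units $m=1$, (\ref{mu}) gives $\tau(T_3\sM T_3)=1$ and $\tau(T_3\sM^2T_3)=2$. Hence (\ref{S}) and (\ref{T}) yield
\be
\M_V=g^2\Big[\frac{1+z}2x-\frac d2+\frac{3+z^2}{2d}\Big]+O(1/x).
\ee
Higgs exchange gives
\be
-g^2\Big[\frac{(2x-1)^2}{s-M_h^2}+\frac{(xd-1)^2}{t-M_h^2}\Big]=-g^2\Big[\frac{1+z}2x-\frac d2+\frac{M_h^2}2\Big]+O(1/x).
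\ee
Above all the masses, the sum is
\be\label{comm}
\M(W_L^+W_L^-\to W_L^+W_L^-)\ \longrightarrow\ -\frac{g^2M_h^2}{2M_W^2}+\frac{g^2}2\,\frac{3+z^2}{1-z}.
\ee

The Goldstone boson $\omega^+$ couples to $\frac g2(W^3+W^0)$. The squares of its couplings to the neutral vectors thus add up to $g^2/2$. Higgs exchange is $O(1/s)$, and including the quartic vertex we get
\be
\M(\omega^+\omega^-\to\omega^+\omega^-)\ \longrightarrow\ -\frac{g^2M_h^2}{2M_W^2}+\frac{g^2}2\Big(\frac{u-t}s+\frac{u-s}t\Big).
\ee
This equals (\ref{comm}), as the general theorem \cite{clt,lqt} requires.

In place of $g^2/2$, Ref.~\cite{ett} has $g^2/4\cos^2\theta_W$ for $W_L$ and $g^2/4$ for $\omega$. The first value includes only photon and $Z$ exchange. A heavy boson of mass $M$ acquires by mixing a $WW$ coupling of order $gm^2/M^2$. Its square multiplies $\lambda^2=M^4/m^4$ in (\ref{S}) and (\ref{T}), so it cannot be dropped. As for the second value, the squares of the four Goldstone couplings listed in Ref.~\cite{ett} do sum to $g^2/2$. The gauge-fixing difficulty raised there also disappears once the two Higgsac phases are included, since there are then three neutral Goldstone bosons for three massive neutral vectors.

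For $\theta\ne0$ the Goldstone vertices only acquire phases, and their amplitude stays bounded at fixed angle. The same is true in any linear Higgs sector. Thus $\Gamma$ measures the violation of the GBET as well as that of tree unitarity.

\section{The minimal violation in NC space-time}

{\bf Theorem 1.} {\it Let $\theta\ne0$. For every $\A$, $\sM$ and scalar sector as in Section 2, the growth rate of $W_L^+W_L^-$ scattering obeys
\begin{align}
\Gamma&\ge\frac{g^2}{8m^4}\,(\mu_\pm+2\mu_\mp-4m^2),\label{B1}\\
\Gamma&\ge\frac{g^2}{4m^4}\,(3\mu_{00}-4m^2).\label{B2}
\end{align}
If one of the scalars has the coupling $\kappa gm\,h\,W^-_\mu\star W^{+\mu}$, then $\kappa^2g^2/4m^2$ may be added to the right side of (\ref{B2}).}

\medskip
We prove this in three steps.

{\bf The average:}
Fix a unit vector ${\bf e}$ and a small $\delta>0$. Consider events with ${\bf p}_1,{\bf p}_1'$ within $\delta E$ of $E{\bf e}$, and ${\bf p}_2,{\bf p}_2'$ within $\delta E$ of $-E{\bf e}$. For later use we allow the four masses to differ. Let $\langle\cdot\rangle$ be the integral over these events with the measure
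\be
\delta^4(p_1+p_2-p_1'-p_2')\prod\frac{d^3p}{2p^0},
\ee
divided by its total volume for massless particles. Thus $\langle1\rangle\to1$ as $E\to\infty$.

At fixed $P=p_1+p_2=p_1'+p_2'$, the measure is a product of measures for the pairs $(p_1,p_2)$ and $(p_1',p_2')$. At fixed $U=p_1-p_2'=p_1'-p_2$, it is a product for the pairs $(p_1,p_2')$ and $(p_1',p_2)$. For equal masses the two factors coincide in each case, so for any bounded $f$,
\be\label{pos}
\big\langle f(p_1,p_2)\overline{f(p_1',p_2')}\big\rangle\ge0,\qquad
\big\langle f(p_1,p_2')\overline{f(p_1',p_2)}\big\rangle\ge0 .
\ee

On all these events $\Mb/s$ is bounded. Those with $|t|<\eta E^2$ have a weight that tends to zero with $\eta$. For any uniformly bounded function $H$ it follows that
\be\label{test}
\limsup_{E\to\infty}\big|\langle H\,\Mb/s\rangle\big|\le\Gamma\,\limsup_{E\to\infty}\langle|H|\rangle .
\ee

{\bf Oscillation of the phases:}
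Let $\theta\ne0$, let $n\ne0$ be an integer, and let $f,f'$ be uniformly bounded functions, which may depend on $E$. We claim that, as $E\to\infty$,
\be\label{osc}
\big\langle e^{in\psi}f(p_1,p_2)f'(p_1',p_2')\big\rangle\to0,\qquad
\big\langle e^{in\psi}f(p_1,p_2')f'(p_1',p_2)\big\rangle\to0 .
\ee
We also claim that $(\alpha,\alpha',\psi)$ becomes uniformly distributed modulo $2\pi$.

Let $V$ stand for $P/E$ in the first case and $U/E$ in the second. Let $y,y'$ be the components of ${\bf p}_1/E,{\bf p}_1'/E$ transverse to ${\bf e}$. Given $V$ and $y$, the two mass-shell conditions of the pair fix the other two components of $p_1$. Their Jacobian is nonzero because the two particles move in nearly opposite directions. For small $\delta$, the implicit function theorem gives
\be
p_1/E=q(V,y)+E^{-2}q_1(V,y)+O(E^{-4}),
\ee
with $q,q_1$ analytic for $V$ in a fixed ball and $y$ in a fixed disc. The same holds for $p_1'$, with $y'$ and the same function $q$. As $y$ varies, $q$ covers an open piece of the quadric $q^2=0$, $2q\cdot V=V^2$. This is a sphere or a hyperboloid, so the differences $q(y_1)-q(y_2)$ span the hyperplane $V^\perp$.

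Each pair measure has a bounded density in $y$, which converges almost everywhere as $E\to\infty$. We absorb the densities in $f$ and $f'$. At fixed $V$, two applications of the Cauchy--Schwarz inequality give
\be\label{CS}
\Big|\int e^{in\psi(y,y')}f(y)f'(y')\,d^2y\,d^2y'\Big|^4\le{\rm const}\int e^{in(\psi_{11}-\psi_{21}-\psi_{12}+\psi_{22})}\,d^8y,
\ee
where $\psi_{ij}=\psi(y_i,y_j')$. The functions $f,f'$ no longer appear on the right. The combination of phases is $E^2\Phi+\Phi_1+o(1)$, with $\Phi_1$ independent of $E$ and
\be
\Phi=\big(q(y_1)-q(y_2)\big)\wedge\big(q(y_1')-q(y_2')\big).
\ee
The function $\Phi$ vanishes at $y_1=y_2$, so it is constant only if $\theta$ vanishes on $V^\perp$. That means $\epsilon_{\mu\nu\rho\sigma}\theta^{\nu\rho}V^\sigma=0$, which holds only on a null set of $V$.

For every other $V$, the analytic function $\Phi$ has nonzero gradient almost everywhere. The right side of (\ref{CS}) then tends to zero by the Riemann--Lebesgue lemma. Dominated convergence in $V$ proves (\ref{osc}).

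In particular, $\langle e^{i(l\alpha+l'\alpha'+n\psi)}\rangle\to0$ for integers $l,l'$ and $n\neq0$. Suppose that $n=0$ and, say, $l\ne0$. We have $\alpha=p_1\wedge P$, and $q(V,y)\wedge V$ is nonconstant in $y$ unless $\theta^{\mu\nu}V_\nu=0$. The Riemann--Lebesgue lemma applies again, which proves uniform distribution.

{\bf Choice of the weight:}
On our events $1-z$ and $t/s$ are $O(\delta^2)$. Put
$f_r(p,p')=F_r(w,p;w^*,p')$ and $\tilde f_r(p,p')=F_r(w,p;w,-p')$. Equations (\ref{real}), (\ref{MS}) and (\ref{MV}) give, for large $E$,
\begin{align}
4m^4\,\frac{\Mb}s={}&g^2\big[4m^2\cos\varphi-R(\alpha,\alpha')-2R(\psi',\psi)\big]-\sum_rf_r(p_1,p_2)\overline{f_r(p_1',p_2')}\nonumber\\
&+\sum_r\tilde f_r(p_1,p_2')\overline{\tilde f_r(p_1',p_2)}+O(\delta^2).\label{fwd}
\end{align}
The last sum is the exchange in the doubly charged channel. We use the weight
\be
H=\overline{\sigma(\alpha)}\,\sigma(\alpha')\,\rho(\psi),
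\ee
where $\sigma$ and $\rho$ are trigonometric polynomials. We require $|\sigma|$ to have mean at most one, and $\rho$ to be nonnegative with mean one. Then $\lim\langle|H|\rangle\le1$.

By (\ref{osc}), only the constant term of $\rho$ contributes against the first sum in (\ref{fwd}). Applying (\ref{pos}) to $\bar\sigma f_r$ shows that each of these scalar terms contributes nonpositively to $\langle H\Mb/s\rangle$ in the limit.

For the second sum we use the variables
\be\label{beta}
\beta=p_1\wedge p_2'=\alpha-\psi,\qquad \beta'=p_1'\wedge p_2=\alpha'+\psi .
\ee
Expand $H$ in powers of $e^{i\psi}$ at fixed $\beta,\beta'$. By (\ref{osc}), only the constant term contributes, and it is
\be\label{H0}
H_0(\beta,\beta')=\int_0^{2\pi}\frac{d\psi}{2\pi}\ \overline{\sigma(\beta+\psi)}\,\sigma(\beta'-\psi)\,\rho(\psi).
\ee

First take $\sigma=e^{\pm i\alpha}$ and $\rho=1$. Then $H_0=0$. By uniform distribution, the average of $H$ times the square bracket in (\ref{fwd}) tends to $\frac12(4m^2-\mu_\pm-2\mu_\mp)$. Using (\ref{test}) and letting $\delta\to0$ proves (\ref{B1}).

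Next let ${\cal F}_N$ be the Fej\'er kernel of mean one, and take
\be
\sigma(\alpha)=\tfrac12\big[{\cal F}_N(\alpha-\tfrac\pi2)-{\cal F}_N(\alpha+\tfrac\pi2)\big],\qquad \rho(\psi)={\cal F}_L(\psi-\tfrac\pi2).
\ee
We take the limits in the order $E\to\infty$, $\delta\to0$, $L\to\infty$, $N\to\infty$. Since $\sigma(\alpha+\pi)=-\sigma(\alpha)$, as $L\to\infty$ we have uniformly
\be
H_0\to\sigma(\beta+\tfrac\pi2)\,\sigma(\beta'-\tfrac\pi2)=-\sigma(\beta+\tfrac\pi2)\,\sigma(\beta'+\tfrac\pi2).
\ee
By (\ref{pos}), the doubly charged channel now also contributes nonpositively.

As $N\to\infty$, $H$ concentrates on the four points $\alpha,\alpha'=\pm\pi/2$, $\psi=\pi/2$, with weights $\varsigma/4$, where $\varsigma=\sin\alpha\sin\alpha'$. At these points $\cos\varphi=\varsigma$ and $R(\alpha,\alpha')=R(\psi',\psi)=\varsigma\mu_{00}$. The square bracket in (\ref{fwd}) therefore contributes $4m^2-3\mu_{00}$, and (\ref{test}) proves (\ref{B2}). A scalar with $f=\kappa gm\,e^{-i\alpha}$ contributes $-\kappa^2g^2m^2$ to the weighted average of (\ref{fwd}). This completes the proof of Theorem 1.

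{\bf Application to the nNCSM:}
Keep the Higgs boson, so that $\kappa=1$, and add any scalars. Theorem 1 and (\ref{mu}) give $\Gamma\ge3g^2\Delta/4m^4$. With no added scalars the amplitude is the second line of (\ref{model}), whose bracket has modulus at most 6. Hence
\be\label{main}
\boxed{\ \min\Gamma=\frac{3g^2\Delta}{4M_W^4}\ }\qquad\hbox{for every }\theta\ne0 .
\ee
Additional scalars cannot even reduce the violation.

Now allow the whole scalar sector to be changed, including the Higgs couplings. Since $\mu_+=\Delta/2$ and $\mu_-=2m^2+\Delta/2$, inequality (\ref{B1}) gives $\Gamma\ge3g^2\Delta/16m^4$, which is positive for every $\Delta>0$. For $\Delta\ge\frac32m^2$, which includes the case of heavy extra bosons, the exact answer is
\be\label{main2}
\min\Gamma=\frac{g^2(3\Delta-M_W^2)}{4M_W^4}.
\ee
The lower bound is (\ref{B2}). It is attained with no scalars at all. To see this, insert $2\sin\alpha\sin\alpha'=\cos\varphi-\cos(\alpha+\alpha')$ and its analogue for $\psi,\psi'$ in (\ref{model}). This gives
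\be
\frac{8m^4|\Mb_V|}{g^2s}\le\max\big\{(1+z)(\tfrac32\Delta-m^2),\,(3-z)m^2\big\}+\Delta\Big(|z|+\frac{3+z}2\Big).
\ee
The right side is convex in $z$. It equals $6\Delta-2m^2$ at $z=1$, and $2\Delta+4m^2\le6\Delta-2m^2$ at $z=-1$.

{\bf Application to larger groups:}
Consider any $\A$ in which the $W$ is a fundamental of an unbroken NC electromagnetic $U(1)$. This means that the normalized photon generator $\gamma$ is a multiple of a projection $\Pi$, with $\Pi w=w$ and $w\Pi=0$. Suppose that the $WW\gamma$ coupling is $g\sin\theta_W$ and that $M_W=M_Z\cos\theta_W$, with $\cos2\theta_W>0$. Then $\tau(\gamma e_-)=0$ and $\tau(\gamma e_+)^2=2\sin^2\theta_W$. Bessel's inequality gives $\tau(Ze_+)^2+2\tau(Ze_-)^2\le2$.

If every other vector coupled to $W^+W^-$ has mass at least $M'\ge M_Z$, expansion in mass eigenstates yields
\be
\mu_++2\mu_-\ge(3-2\sin^2\theta_W)M'^2-2(M'^2-M_Z^2).
\ee
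Inequality (\ref{B1}) becomes
\be\label{Zp}
\Gamma\ge\frac{g^2\cos2\theta_W}{8M_W^4}\,(M'^2-2M_Z^2).
\ee
Thus the GBET requires a further vector boson of mass at most $\sqrt2M_Z\simeq129$ GeV, however large the gauge group and the scalar sector are.

\section{The mass matrices allowed by the equivalence theorem}

Let ${\cal N}=\ker\sM$, and let $\mathfrak m$ be its orthogonal complement. For general longitudinal amplitudes to be defined independently of the gauge, we require (\ref{L}) to be invariant under gauge transformations with parameters in ${\cal N}$. On plane waves $a,b$, the variation of the mass term with parameter $n$ contains $\tau\big(n[(\sM a)b-a\,\sM b]\big)e^{ip\wedge q}$, and a similar term with the opposite phase. For $\theta\ne0$ the requirement is therefore
\be\label{adm}
\sM(na)=n\,\sM a\qquad(n\in{\cal N},\ a\in\A).
\ee
Sections 3--5 did not use this condition.

For massive eigenvectors, $\sM a_i=m_i^2a_i$, define
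\begin{align}
4K(a_1,a_2,a_3,a_4)={}&\Big(\sum_im_i^2\Big)\tau(a_1a_2a_3a_4)-\mu(a_1a_2,a_3a_4)-2\mu(a_2a_3,a_4a_1)\nonumber\\
&+(m_1^2-m_2^2)(m_3^2-m_4^2)\,\tau\big(a_1a_2\,\sM^{-1}(a_3a_4)\big),\label{K}
\end{align}
where $\sM^{-1}$ is taken to vanish on ${\cal N}$. We regard $K$ as a symmetric bilinear form in $a_1\otimes a_2$ and $a_3\otimes a_4$. With $(a\otimes b)^*=b^*\otimes a^*$, it satisfies $\overline{K(X,Y)}=K(Y^*,X^*)$.

\medskip
{\bf Theorem 2.} {\it Let $\theta\ne0$ and assume (\ref{adm}). The following are equivalent.
\begin{itemize}
\item[(a)] Some scalar sector as in Section 2 gives $\Gamma=0$ for all processes with four longitudinal vectors.
\item[(b)] $K(X,X^*)\ge0$ for all $X\in\mathfrak m\otimes\mathfrak m$.
\item[(c)] $\sM$ is generated by constant expectation values of finitely many (anti-)fundamental, adjoint and bifundamental scalars.
\end{itemize}}

{\bf The amplitude:}
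Introduce Stueckelberg fields $\pi\in\mathfrak m$ through $\Sigma=\exp_\star(i\pi)$. The resulting action is gauge invariant. At tree level its Ward identities equate the order $E^2$ term of the longitudinal amplitude with the $\pi$ amplitude at $A_\mu=0$ \cite{clt,cg}. This standard argument uses only gauge invariance and power counting, and the star product preserves both. The $\pi$ Lagrangian is $\frac12\mu(J_\nu,J^\nu)$, with
\be
J=-i\Sigma^*\star\partial\Sigma=\partial\pi-\tfrac i2[\pi,\partial\pi]_\star-\tfrac16[\pi,[\pi,\partial\pi]_\star]_\star+\cdots .
\ee
On plane waves, the ordered terms of $J$ are
\be
-ik_1a_1,\qquad \tfrac12(k_1-k_2)\,a_1a_2,\qquad \tfrac i6(k_1-2k_2+k_3)\,a_1a_2a_3 .
\ee
The contact vertex in the cyclic order $1234$ is thus
\begin{align}
\tfrac14\Big[&-s_{13}\Big(\sum_im_i^2\Big)\tau(a_1a_2a_3a_4)+(s_{13}-s_{23})\mu(a_1a_2,a_3a_4)\nonumber\\
&+(s_{13}-s_{12})\mu(a_2a_3,a_4a_1)\Big].
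\end{align}
The ordered cubic vertex with an off-shell leg $c$ is $-\frac i2s_{12}(m_1^2-m_2^2)\tau(a_1a_2c)$. Joining two of them with the factor $-\sM^{-1}/s_{12}$ supplies the last term of (\ref{K}). Using $s_{13}=-s_{12}-s_{23}$ and normalizing the external fields, we find
\be\label{gen}
\Mb_V=\sum e^{i(k_1\wedge k_2+k_3\wedge k_4)}\,\frac{s_{12}K(a_1,a_2,a_3,a_4)+s_{23}K(a_2,a_3,a_4,a_1)}{m_1m_2m_3m_4}.
\ee
The sum runs over the six cyclic orders, each with its usual phase \cite{filk}. For $w,w^*,w,w^*$ it reproduces the direct result (\ref{MV}).

{\bf (a) implies (b):}
Take a Hermitian eigenbasis $a_i$ of $\mathfrak m$ and write $X=\sum X_{ij}a_i\otimes a_j$. Average $\Mb/s$ for the process $a_ia_j\to a_ka_l$ with the weight
\be
H=e^{-i\varphi}=e^{-i(\beta-\beta')}e^{-2i\psi}.
\ee
The four orders in which legs 1 and 3 are adjacent have phases $e^{\pm i\beta\pm i\beta'}$. By (\ref{osc}) they drop out, and so does $u$-channel scalar exchange. The order $1432$ has phase $e^{-i\varphi}$ and drops out by uniform distribution. Terms proportional to $t$ are $O(\delta^2)$.

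Only the order $1234$ and $s$-channel scalar exchange remain. Multiply by $X_{ij}\overline{X_{kl}}\,m_im_jm_km_l$ and sum over the indices. The first gives $K(X,X^*)$. The second is a negative multiple of
\be
\sum_r\int d^4P\,\Big|\sum_{ij}X_{ij}\int d\nu_P^{ij}\,e^{-i\alpha}F_r(a_i,p_1;a_j,p_2)\Big|^2,
\ee
where $d\nu^{ij}_P$ is the pair measure for masses $m_i,m_j$. By (a) and (\ref{test}), the total tends to zero. Letting $\delta\to0$ gives $K(X,X^*)\ge0$.

{\bf (b) implies (a):}
On tensors with $X=X^*$, the form $K$ is real and nonnegative. Hence $K(X,Y)=\sum_rv_r(X)v_r(Y)$, with linear functionals $v_r$ that are real on these tensors. Choose
\be
F_r(1,2)=2\big[e^{ik_1\wedge k_2}v_r(a_1\otimes a_2)+e^{-ik_1\wedge k_2}v_r(a_2\otimes a_1)\big].
\ee
These couplings obey (\ref{real}), and (\ref{MS}) cancels (\ref{gen}) term by term.

{\bf (b) is equivalent to (c):}
We first identify (b) with a positivity condition familiar from quantum Markov semigroups \cite{lind}. The subsequent construction of a derivation is a finite-dimensional version of that of Cipriani and Sauvageot \cite{cs}.

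Adjoin a new unit to $\A$, obtaining $\tilde\A\cong\A\oplus\mathbb C$, and set $\mu(1,\cdot)=0$ for this unit. Consider the universal differential forms over $\tilde\A$, with $d1=0$, $d(ab)=(da)b+a\,db$ and $(e\,db)^*=(db^*)e^*$. On two-forms define
\be
I(e\,db\,dc)=\tfrac12\big[\mu(eb,c)-\mu(e,bc)+\mu(ce,b)\big].
\ee
The Leibniz rule gives $e\,db\,(dc)\,a=e\,db\,d(ca)-e\,d(bc)\,da+eb\,dc\,da$. Substitution shows that $I(\Omega a)=I(a\Omega)$ for every two-form $\Omega$. It follows that $(\omega,\omega')=I(\omega\,\omega'^*)$ is a Hermitian form on one-forms. Multiplication by $a^*$, on either side, is adjoint to multiplication by $a$.

For $n\in{\cal N}$, (\ref{adm}) gives $I(e\,dn\,dc)=0$. Thus $e\,dn$ and $(dn)b$ are orthogonal to all one-forms. Since $n\,db=d(nb)-(dn)b$, every one-form equals, up to such null forms,
\be
\omega=\sum X_{ij}\,a_i\,da_j+dc,\qquad X\in\mathfrak m\otimes\mathfrak m,\quad c\in\A .
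\ee
From the definition of $I$,
\begin{align}
I(a_1\,da_2\,(da_3)\,a_4)&=\tfrac12\big[(m_2^2+m_3^2)\tau(a_1a_2a_3a_4)-\mu(a_2a_3,a_4a_1)\big],\\
I(a_1\,da_2\,dc)&=\mu(\ell_{12},c),\qquad \ell_{12}=\tfrac12\sM^{-1}(\sM+m_2^2-m_1^2)(a_1a_2).
\end{align}
The second line uses $(m_2^2-m_1^2)\tau(na_1a_2)=0$ for $n\in{\cal N}$, which follows from (\ref{adm}). Put $\ell=\sum X_{ij}\ell_{ij}$. Completing the square and comparing with (\ref{K}), we get
\be
(\omega,\omega)=K(X,X^*)+\mu\big(c+\ell,(c+\ell)^*\big).
\ee
Therefore (b) holds if and only if the form $(\cdot,\cdot)$ is nonnegative.

Suppose that it is, and divide out its null space. The quotient is a finite-dimensional Hilbert space with commuting left and right $*$-actions of $\tilde\A$. It is therefore a sum of spaces of rectangular matrices. These are adjoints and bifundamentals, or (anti-)fundamentals and singlets when the extra summand $\mathbb C$ acts.

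Let $\xi$ be the Haar average of $u^*du$ over the unitaries $u$ of $\tilde\A$. Replacing $u$ by $uv$ gives $\xi=v^*\xi v+v^*dv$ for every unitary $v$. Since unitaries span the algebra, $da=a\xi-\xi a$ for all $a$. For Hermitian $a$ this yields
\be
\mu(a,a)=\|a\xi-\xi a\|^2,
\ee
which is the mass term of a Higgs field with expectation value proportional to $\xi$. This proves (c).

Conversely, assume (c). For each multiplet with expectation value $\xi$, form the Hermitian matrix with off-diagonal blocks $\xi/\sqrt2$ and $\xi^\dagger/\sqrt2$. Let $D$ be the direct sum of these matrices, with $\tilde\A$ acting block diagonally. Then $\mu(b,c)=-{\rm Tr}\,[D,b][D,c]$, and the Leibniz rule gives $I(e\,db\,dc)=-{\rm Tr}\,e[D,b][D,c]$. Hence $(\omega,\omega)={\rm Tr}\,\hat\omega\hat\omega^\dagger\ge0$, where $\hat\omega$ is obtained from $\omega$ by replacing $d$ with $i[D,\cdot]$. This completes the proof of Theorem 2.

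\section{Discussion and conclusion}

The conflict between the Higgsac mechanism and the GBET is caused entirely by noncommutativity. At $\theta=0$ the $W_L$ and Goldstone amplitudes both tend to (\ref{comm}). For any nonzero $\theta$, including purely spatial noncommutativity, the least growth rate that additional scalars can achieve is (\ref{main}). It is $3\Delta/M_W^2$ times the rate $g^2/4M_W^2$ of the standard model without a Higgs boson. Changing the Higgs couplings as well lowers it only to (\ref{main2}) when $\Delta\ge\frac32M_W^2$. Doubly charged scalars do not help, because their exchange has the unfavorable sign in the weighted average over events with $p_1\wedge p_1'\simeq\pi/2$.

Theorem 2 shows that unconventional scalar couplings allow no vector mass matrices beyond those of ordinary NC Higgs models, and (b) is a finite test for these. The restriction on the spectrum found in Ref.~\cite{jkr} therefore holds without assuming the scalar representations, once (\ref{adm}) and tree unitarity are imposed. For larger electroweak groups, (\ref{Zp}) gives the cost of making all the extra vectors heavy.

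Our results are at tree level and concern energies above all masses and above the NC scale. They assume finitely many scalars with bounded form factors, and the vector self-couplings of (\ref{L}). They do not apply to constructions that alter those self-couplings, such as the ones based on the Seiberg--Witten map \cite{calmet}.

\begin{thebibliography}{99}
\bibitem{sw} N. Seiberg and E. Witten, JHEP {\bf 09} (1999) 032.
\bibitem{nogo} M. Chaichian, P. Pre\v snajder, M. M. Sheikh-Jabbari and A. Tureanu, Phys. Lett. B {\bf 526} (2002) 132.
\bibitem{model} M. Chaichian, P. Pre\v snajder, M. M. Sheikh-Jabbari and A. Tureanu, Eur. Phys. J. C {\bf 29} (2003) 413.
\bibitem{ett} M. M. Ettefaghi, arXiv:1901.06724.
\bibitem{hpr} J. L. Hewett, F. J. Petriello and T. G. Rizzo, Phys. Rev. D {\bf 66} (2002) 036001.
\bibitem{clt} J. M. Cornwall, D. N. Levin and G. Tiktopoulos, Phys. Rev. D {\bf 10} (1974) 1145.
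\bibitem{lqt} B. W. Lee, C. Quigg and H. B. Thacker, Phys. Rev. D {\bf 16} (1977) 1519.
\bibitem{ckt} M. Chaichian, A. Kobakhidze and A. Tureanu, Eur. Phys. J. C {\bf 47} (2006) 241.
\bibitem{astu} M. Arai, S. Saxell, A. Tureanu and N. Uekusa, arXiv:0710.3513.
\bibitem{ghw} J. F. Gunion, H. E. Haber and J. Wudka, Phys. Rev. D {\bf 43} (1991) 904.
\bibitem{fru} A. Falkowski, S. Rychkov and A. Urbano, arXiv:1202.1532.
\bibitem{bhs} M. P. Bento, H. E. Haber and J. P. Silva, arXiv:2306.01836.
\bibitem{jkr} J. Jaeckel, V. V. Khoze and A. Ringwald, arXiv:hep-ph/0508075.
\bibitem{largeN} J. Albert and L. Rastelli, arXiv:2203.11950; C. Fernandez, A. Pomarol, F. Riva and F. Sciotti, arXiv:2211.12488.
\bibitem{cg} M. S. Chanowitz and M. K. Gaillard, Nucl. Phys. B {\bf 261} (1985) 379; H.-J. He, Y.-P. Kuang and X. Li, Phys. Lett. B {\bf 329} (1994) 278.
\bibitem{filk} T. Filk, Phys. Lett. B {\bf 376} (1996) 53.
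\bibitem{lind} G. Lindblad, Commun. Math. Phys. {\bf 48} (1976) 119.
\bibitem{cs} F. Cipriani and J.-L. Sauvageot, J. Funct. Anal. {\bf 201} (2003) 78.
\bibitem{calmet} X. Calmet, B. Jur\v co, P. Schupp, J. Wess and M. Wohlgenannt, Eur. Phys. J. C {\bf 23} (2002) 363.
\end{thebibliography}

\end{document}
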